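\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bEn}{\bar{\mathcal{E}}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\bR}{\bar{R}}
\newcommand{\bL}{\bar{L}}
\newcommand{\bLam}{\bar{\Lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Ttyp}{T_{\mathrm{typ}}}
\newcommand{\Tsp}{\bar{T}_{\mathrm{sp}}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Small World Networks Mix as Fast as Their Mean}
\author{Claude}
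\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random walk on an arbitrary connected graph to which edges are added independently, with arbitrary probabilities. We compare it with the walk on the mean network, in which each pair of vertices is weighted by its edge probability. Our only assumption is that the mean network has spectral dimension greater than two, and this threshold is sharp. We prove that, from a typical vertex, the walk mixes within a constant times the $L^2$ mixing time of the mean. We also prove that every eigenvalue below an inverse polylogarithmic level is within a constant factor of the corresponding eigenvalue of the mean. Neither comparison loses a logarithmic factor, even when the average degree is constant. As an application, let each of $N$ vertices rank the others in any order, and link to the $i$-th with probability proportional to $1/i$. Over every connected graph of bounded degree, the resulting network mixes in $O(\log N)$ steps from a typical vertex.
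\end{abstract}

\section{Introduction}

Most models of small-world networks have two ingredients: a connected graph of local contacts, and a sparse set of random shortcuts. In Kleinberg's model~\cite{Kleinberg} the local contacts form a $d$-dimensional grid, and a shortcut of length $\ell$ has probability proportional to $\ell^{-r}$. Greedy routing is efficient only at $r=d$. Real networks do not lie on a grid, and later models replace distance by the size of the smallest common group~\cite{KleinbergGroups} or by rank~\cite{LN}.

Dyer, Galanis, Goldberg, Jerrum and Vigoda~\cite{DGGJV} asked how the distribution of the shortcuts determines the mixing time of the random walk. For the undirected model on the two-dimensional torus of side $\Theta(n)$, they proved that it is $\Theta(\log n)$ for $r<2$, at most $O((\log n)^4)$ for $r=2$, and polynomial for $r>2$. Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi~\cite{BHSSS} recently obtained the order $\log n$ for $r=d\geq3$.

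Our goal is to answer the question without assuming any geometry. There is a natural candidate for the answer. Replace the random network by its expectation, which is a deterministic weighted graph, and compute there. On a torus this takes only a Fourier transform. The difficulty is that a network of constant average degree is far from its expectation in operator norm, while the eigenvalues that matter tend to zero. We show that the candidate nevertheless gives valid bounds, with only a constant factor lost.

The model is as follows. Let $V$ be a set of $N$ vertices, and give each pair $e=\{x,y\}$ a probability $p_e=p_{xy}\in[0,1]$. The network $G$ contains each pair independently with this probability. The pairs with $p_e=1$ form the \emph{backbone}, which we assume to be a connected graph on $V$. Let $m(x)=\sum_y p_{xy}$ be the expected degree of $x$, and let $M=\sum_x m(x)$. We assume no bound on the degrees.

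The \emph{mean walk} runs in continuous time and jumps from $x$ to $y$ at rate $p_{xy}/m(x)$. Let $\bar P_t$ be its transition matrix and $\bar\pi=m/M$ its stationary distribution. We assume that it has spectral dimension greater than two: for some constants $K\geq1$ and $\gamma\in(0,1]$,
\begin{equation}\label{eq:dim}
\bar P_t(x,x)-\bar\pi(x)\leq K\,m(x)\,t^{-1-\gamma}\qquad\mbox{for all $x\in V$ and $t>0$.}
\end{equation}
Lemma~\ref{lem:nash} gives a convenient way to check this. Let $0=\bl_1<\bl_2\leq\dots\leq\bl_N\leq 2$ be the eigenvalues of minus the generator of the mean walk, and set
\[\bar T=\max_{2\leq k\leq N}\frac{\log k}{\bl_k}.\]
Up to a constant factor, $\bar T$ is the time at which $\sum_{k\geq2}\e^{-2t\bl_k}$ falls to $1/4$. In other words, it is the $L^2$ mixing time of the mean walk from an average starting vertex. We also write $\Tsp$ for the spectral profile bound on the worst-case mixing time of the mean walk (see Section~\ref{sec:profile}).

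For the lazy random walk on $G$, let $\pi$ be the stationary distribution and $\Tmix$ the total variation mixing time from the worst vertex. Let $\Ttyp(\eps)$ be the first time at which the total variation distance, averaged over a starting vertex drawn from $\pi$, is at most $\eps$. Let $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_N$ be the eigenvalues of the normalised Laplacian of $G$.

\begin{theorem}\label{thm:main}
Suppose that the backbone is connected and that \eqref{eq:dim} holds. Let $\tau=(\log N)^{13/\gamma}$. With probability $1-O(1/N)$, the network $G$ has the following properties.
\begin{enumerate}[(i)]
\item $\Ttyp(\eps)=O(\bar T)$ for every $\eps>0$.
\item $\min\{\lambda_k,1/\tau\}=\Theta\big(\min\{\bl_k,1/\tau\}\big)$ for all $2\leq k\leq N$.
\item $\Tmix=O(\Tsp+\tau\log N)$.
\end{enumerate}
The implied constants depend only on $K$ and $\gamma$, and in (i) also on $\eps$.
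\end{theorem}

The theorem is false for $\gamma=0$, and a polylogarithmic term is needed in (ii) and (iii); see Section~\ref{sec:discussion}. That term comes from traps, such as long stretches of the backbone that receive no shortcut. Part (i) has no such term because all traps can be removed at once. For $U\subseteq V$, consider the continuous-time walk on $G$ with its clock stopped whenever it is outside $U$. Let $\lambda_k(U)$ be the $k$-th smallest eigenvalue of minus its generator.

\begin{theorem}\label{thm:core}
Under the assumptions of Theorem~\ref{thm:main}, the following holds with probability $1-O(1/N)$. For every $\eta\in(0,1)$ there is a set $U\subseteq V$ with $\pi(U)\geq1-\eta$ such that
\[\lambda_k(U)\geq c\,\bl_k\qquad\mbox{for all }2\leq k\leq |U|,\]
where $c>0$ depends only on $K$, $\gamma$ and $\eta$.
\end{theorem}

Our main application is to rank-based networks. Each vertex $x$ orders the other vertices in an arbitrary way, and $\rank_x(y)\in\{1,\dots,N-1\}$ is the position of $y$ in this order. The orders need not come from a metric, and need not be related to the backbone. For an exponent $a\geq0$, let $w_i=i^{-a}/Z$, where $Z=\sum_{j=1}^{N-1}j^{-a}$. We call $G$ \emph{rank-based with exponent $a$} if, for some constant $b\geq1$, the backbone has maximum degree at most $b$, and every other pair has $p_{xy}$ within a factor $b$ of $\max\{w_{\rank_x(y)},w_{\rank_y(x)}\}$. The exponent $a=1$ is the one that Liben-Nowell et al.~\cite{LN} observed in a social network and related to navigability.

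\begin{corollary}\label{cor:rank}
Let $G$ be rank-based with exponent $a<2$. With probability $1-O(1/N)$,
\[\Ttyp(\eps)=O(\log N)\quad\mbox{if } a\leq1,\qquad\qquad \Tmix=O(N^{a-1})\quad\mbox{if }1<a<2.\]
The implied constants depend only on $a$, $b$ and $\eps$.
\end{corollary}

The first bound has the right order whenever the expected degrees are bounded, because a ball of radius $c\log N$ then has expected size at most $\sqrt N$ for small $c$. It cannot hold from the worst vertex in this generality: if the backbone is a cycle, the worst vertex can need $\Omega((\log N)^2)$ steps.

Ranking by distance on a $d$-dimensional torus gives the models of~\cite{DGGJV,BHSSS}, with $a=r/d$. They show that the second bound is attained. For $d<r<\min\{2d,d+2\}$, a cosine test function gives $\bl_2=O(n^{d-r})$, so Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:rank} give $\Tmix=\Theta(n^{r-d})$.

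\subsection{Related works}

Earlier results allow either a general backbone or non-uniform shortcuts. For uniform shortcuts, Addario-Berry and Lei~\cite{AL} showed that the Newman--Watts network has mixing time of order $(\log N)^2$. Krivelevich, Reichman and Samotij~\cite{KRS} extended the upper bound to connected backbones of bounded degeneracy. Espuny D\'iaz, Morris, Perarnau and Serra~\cite{EMPS} improved it to $O(\log N)$ from a typical vertex. They point out that their method is effective only when there are few, small bottlenecks, and they name Kleinberg's model as a case outside its scope. Theorem~\ref{thm:main}(i) allows bottlenecks at every scale.

For non-uniform shortcuts on lattices, the closest works are~\cite{DGGJV,BHSSS}. The latter treats the worst starting vertex and also rules out cutoff, and we do not recover these two statements. For long-range percolation, Benjamini, Berger and Yadin~\cite{BBY} and Crawford and Sly~\cite{CS} obtained spectral gap estimates up to polylogarithmic factors. Mitsche and Scali~\cite{MS} found the order of the mixing time in the diffusive regime.

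The comparison of a random graph with its expectation has a long history. When all expected degrees are at least logarithmic, the two normalised Laplacians are close in operator norm~\cite{Oliveira,CR}. For constant degrees, concentration holds after regularisation~\cite{FO,LLV}. The error there is additive and of constant size, so it says nothing about eigenvalues that tend to zero. Spielman and Srivastava~\cite{SS} obtain multiplicative error by sampling $\Theta(N\log N)$ edges. Cohen, Kyng, Pachocki, Peng and Rao~\cite{CKPPR} showed that the logarithmic oversampling is unnecessary for bounds in expectation on a single vector, when edges are sampled according to their stretch over a spanning tree. Our Lemma~\ref{lem:route} is in the same spirit, but makes no assumption on stretch. Theorem~\ref{thm:core} gives multiplicative bounds for all eigenvalues simultaneously, and allows constant degree.

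\subsection{Outline}

The conductance method of~\cite{DGGJV} can lose a square, through Cheeger's inequality. We work with Dirichlet forms throughout, in four steps.

First, we route a fixed demand through $G$. We take the electrical flow of the mean network and move it onto a random sample of the shortcuts. This leaves an error at each vertex. Spreading each error over a connected piece of the backbone reduces its energy, and this is where dimension greater than two is used. We then route the error in the same way, with a fresh and sparser sample and with larger pieces. The errors decay faster than exponentially, so the total expected energy is within a constant factor of the original.

Second, we pass from one demand to all of them. For bounded test functions, each edge has a bounded effect, and a coupling turns the bound in expectation into an exponential tail bound. Dimension greater than two also makes the number of relevant demands small enough for a union bound. These two steps are in Section~\ref{sec:bounded}.

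Third, we pass from bounded functions to all functions. Grothendieck's factorisation confines the exceptions to a small set of vertices, which gives Theorem~\ref{thm:core}. Fourth, we undo the stopping of the clock by averaging return probabilities over time. These two steps are in Section~\ref{sec:typical}. In Section~\ref{sec:low} we show that no vertices need to be removed at frequencies below $1/\tau$. Section~\ref{sec:rank} treats rank-based networks.

Several tools are borrowed. The coupling is a one-sided form of Marton's argument~\cite{Marton}, and the union bound uses Maurey's sampling method~\cite{Pisier}. The use of Grothendieck's factorisation to discard vertices of a sparse random graph follows Le, Levina and Vershynin~\cite{LLV}. Cutting the backbone into pieces appears in~\cite{AL,KRS,DGGJV}, and watching the walk on a well-connected subset appears in~\cite{BKW}.

\section{Preliminaries}

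\subsection{Definitions}

In Sections~\ref{sec:blocks}--\ref{sec:low}, the letters $c$ and $C$ denote positive constants that depend only on $K$ and $\gamma$, and we may assume that $N$ is large. Note that $m(x)\geq1$ and $N\leq M\leq N^2$. We fix a spanning tree $H$ of the backbone, and write $d_x$ for the degree of $x$ in $G$.

For $f,g\colon V\to\mathbb{R}$, let
\[\ip fg=\sum_x m(x)f(x)g(x),\qquad \norm f^2=\ip ff,\qquad \norm f_1=\sum_x m(x)|f(x)|.\]
Orient each pair $e=\{x,y\}$ arbitrarily, and let $\nabla_ef=f(x)-f(y)$. The Dirichlet forms of the network and of its mean are
\[\En(f)=\sum_{e\in G}(\nabla_ef)^2=\ip f{Lf},\qquad \bEn(f)=\sum_e p_e(\nabla_ef)^2=\ip f{\bL f}.\]
This defines self-adjoint operators $L$ and $\bL$. The eigenvalues of $\bL$ are the $\bl_k$, and we let $\phi_k$ be corresponding orthonormal eigenfunctions. Condition~\eqref{eq:dim} says that $\sum_{k\geq2}\e^{-t\bl_k}\phi_k(x)^2\leq Kt^{-1-\gamma}$. Taking $t=1/\lambda$ gives
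\begin{equation}\label{eq:dos}
\sum_{k:\,0<\bl_k\leq\lambda}\phi_k(x)^2\leq \e K\lambda^{1+\gamma}\qquad\mbox{for all $x\in V$ and $\lambda>0$.}
\end{equation}
Since $\norm{\phi_2}=1$, this implies $\bl_2\geq1/(\e KM)$.

For $\lambda>0$, let $R_\lambda=\lambda(\lambda+L)^{-1}$ and $\bR_\lambda=\lambda(\lambda+\bL)^{-1}$. These are self-adjoint stochastic matrices, so they are contractions for $\norm\cdot_1$, $\norm\cdot$ and $\norm\cdot_\infty$. The spectral theorem gives
\begin{equation}\label{eq:res}
\En(R_\lambda f)\leq\lambda\norm f^2,\qquad \norm{(I-R_\lambda)f}^2\leq\ip f{(I-R_\lambda)f}\leq \En(f)/\lambda,
\end{equation}
and the same bounds for $\bR_\lambda$ and $\bEn$.

\subsection{The lazy random walk}

Let $P$ be the transition matrix of simple random walk on $G$. The lazy walk has matrix $(I+P)/2$, and $\pi(x)$ is proportional to $d_x$. The $\lambda_k$ are the eigenvalues of $I-P$, so they are given by the min-max principle for the quotient $\En(f)/\sum_xd_xf(x)^2$.

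Let $(X_t)$ be the continuous-time walk, with matrix $P_t=\e^{-t(I-P)}$. The distributions $\mathrm{Bin}(4j,1/2)$ and $j+\mathrm{Poisson}(j)$ are at total variation distance $o(1)$ as $j\to\infty$ (see~\cite[Section 20.2]{LP}). Hence, uniformly over graphs and starting vertices,
\begin{equation}\label{eq:lazy}
\Big\|\Big(\frac{I+P}2\Big)^{4j}(x,\cdot)-\pi\Big\|_{\mathrm{TV}}\leq\norm{P_j(x,\cdot)-\pi}_{\mathrm{TV}}+o(1).
\end{equation}

For $U\subseteq V$, let $\Theta_t$ be the time that $X$ spends in $U$ up to time $t$. The walk $X^U$ with stopped clock satisfies $X^U_{\Theta_t}=X_t$ whenever $X_t\in U$. It is a reversible Markov chain on $U$. Its eigenvalues $\lambda_k(U)$ are given by the min-max principle for the quotient $\En(f)/\sum_{x\in U}d_xf(x)^2$, where $f$ ranges over the harmonic extensions to $V$ of functions on $U$.

\subsection{Bounding the mixing time using the spectral profile}\label{sec:profile}

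For $0<v\leq1/2$, let $\Lambda(v)$ be the infimum of $\En(f)/\sum_xd_xf(x)^2$ over nonzero $f\geq0$ whose support has $\pi$-measure at most $v$. Let $\bLam(v)$ be the infimum of $\bEn(f)/\norm f^2$ over nonzero $f\geq0$ whose support has $\bar\pi$-measure at most $v$. An empty infimum is $\infty$. It is standard that
\begin{equation}\label{eq:half}
\lambda_2/2\leq\Lambda(1/2)\leq\lambda_2,\qquad \bl_2/2\leq\bLam(1/2)\leq\bl_2.
\end{equation}
We use the following form of the bound of Goel, Montenegro and Tetali. (Their profile has the variance in the denominator, so it is at least $\Lambda$.)

\begin{theorem}[\cite{GMT}]\label{thm:GMT}
There is an absolute constant $C$ such that the lazy random walk on every connected graph with at least two vertices satisfies $\Tmix\leq C\sum_{j\geq1}1/\Lambda(2^{-j})$.
\end{theorem}

Accordingly, we define $\Tsp=\sum_{j\geq1}1/\bLam(2^{-j})$. The next lemma is also standard (cf.~\cite{GMT}).

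\begin{lemma}\label{lem:nash}
For every $g\geq0$ and $0<v\leq1/2$,
\begin{equation}\label{eq:nash}
\norm g^2\leq\frac{\bEn(g)}{\bLam(v)}+\frac{2\norm g_1^2}{vM}.
\end{equation}
If $\bLam(v)\geq c_0(vM)^{-\alpha}$ for all $v\leq1/2$, where $0<\alpha<1$, then \eqref{eq:dim} holds with $\gamma=\min\{1,1/\alpha-1\}$ and with $K$ depending only on $c_0$ and $\alpha$.
\end{lemma}
\begin{proof}
Let $q=\norm g_1/(vM)$. The support of $(g-q)_+$ has $\bar\pi$-measure at most $v$, and $g^2\leq(g-q)_+^2+2qg$. This gives \eqref{eq:nash}.

Now let $g_t(y)=\bar P_t(x,y)/m(y)$, so that $\norm{g_t}_1=1$. Set $F(t)=\norm{g_t}^2-1/M$. Then $F'=-2\bEn(g_t)$ and $m(x)F(t)=\bar P_{2t}(x,x)-\bar\pi(x)$. If $\norm{g_t}^2\geq8/M$, then \eqref{eq:nash} with $v=4/(M\norm{g_t}^2)$ gives $\bEn(g_t)=\Omega(F^{1+\alpha})$. Otherwise $F\leq7/M$, and the same bound follows from $\bEn(g_t)\geq\bl_2F$ and \eqref{eq:half}. Integrating gives $F(t)=O(t^{-1/\alpha})$. This proves \eqref{eq:dim} for $t\geq1$, and for $t<1$ it is trivial.
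\end{proof}

\subsection{Concentration bounds}

We use the matrix Chernoff bound in the following form.

\begin{lemma}[{\cite[Theorem 1.1]{Tropp}}]\label{lem:chernoff}
Let $Q_1,Q_2,\dots$ be finitely many independent random positive semidefinite quadratic forms on a space of dimension $D$. Suppose that $Q=\sum_i\E[Q_i]$ is positive definite and that $Q_i\leq\sigma Q$ for all $i$. Then $Q/2\leq\sum_iQ_i\leq2Q$ with probability at least $1-2D\e^{-1/(8\sigma)}$.
\end{lemma}

\begin{lemma}\label{lem:degsq}
With probability $1-O(1/N)$, we have $\sum_xd_x^2/m(x)\leq3M$.
\end{lemma}
\begin{proof}
The sum has mean at most $M+N\leq2M$. Inserting the edge $\{x,y\}$ increases it by $(2d'_x+1)/m(x)+(2d'_y+1)/m(y)$, where $d'$ denotes the degrees without this edge. This increase has second moment $O(1)$. By the Efron--Stein inequality, the variance of the sum is $O(\sum_ep_e)=O(M)$. Now apply Chebyshev's inequality.
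\end{proof}

\section{Partitioning the backbone}\label{sec:blocks}

We need a substitute for the partition of a torus into boxes. Take a closed walk that crosses each edge of the tree $H$ twice. It visits each vertex $x$ exactly $\deg_H(x)\leq m(x)$ times. Give each visit to $x$ an interval of length $m(x)/\deg_H(x)\geq1$, and place these intervals along $[0,M]$ in the order of the walk.

A function $f$ on $V$ then becomes a step function $Jf$ on $[0,M]$. The map $J$ preserves the $1$-norm and the $2$-norm. Its adjoint $J^*$ averages over the intervals of each vertex. So $J^*J=I$, and $J^*$ is a contraction for both norms.

For $\ell\geq1$, cut $[0,M]$ into $\max\{1,\lfloor M/\ell\rfloor\}$ equal parts, which we call \emph{$\ell$-blocks}. Each block $B$ has length $|B|<2\ell$, and $|B|\geq\ell$ if $\ell\leq M$. Let $\osc_B$ be the difference between the largest and smallest values of $Jf$ in the interior of $B$. The function $Jf$ has at most $4\ell$ jumps inside a block, and each edge of $H$ accounts for at most two jumps in total. By the Cauchy--Schwarz inequality,
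\begin{equation}\label{eq:osc}
\sum_B|B|\,\osc_B^2\leq16\ell^2\En(f).
\end{equation}
Let $A_\ell f$ be obtained by averaging $Jf$ over each $\ell$-block and then applying $J^*$. Then
\begin{equation}\label{eq:avg}
\norm{f-A_\ell f}^2\leq16\ell^2\En(f),\qquad\mbox{and}\qquad\norm{A_\ell f}^2\leq\norm f_1^2/\ell\ \mbox{ if }\ell\leq M.
\end{equation}
If $\ell>M$, then $A_\ell f$ is constant. Blocks also let us compare the true degrees with the expected ones.

\begin{lemma}\label{lem:degrees}
With probability $1-O(1/N)$, we have $M/2\leq\sum_xd_x\leq2M$, and the following hold.
\begin{enumerate}[(a)]
\item Every $f$ satisfies $\sum_xd_xf(x)^2\leq4\norm f^2+C(\log N)^2\En(f)$.
\item For every $f\geq0$ there is $\tilde f\geq0$ with $\norm{f-\tilde f}^2\leq C(\log N)^2\En(f)$ and $\norm{\tilde f}_1\leq2\sum_xd_xf(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell=64\log N$, and let $\rho$ be the image under $J$ of the function $x\mapsto d_x/m(x)$. For an $\ell$-block $B$, the integral $\int_B\rho$ has mean $|B|\geq\ell$. It is a sum of independent terms in $[0,2]$, one for each pair of vertices. By Lemma~\ref{lem:chernoff} with $D=1$, it lies between $|B|/2$ and $2|B|$ except with probability $2N^{-4}$. Assume that this holds for all of the at most $N^2$ blocks. Summing over the blocks gives the bounds on $\sum_xd_x$.

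For (a), note that $\sum_xd_xf(x)^2=\int\rho\,(Jf)^2$. The integral over a block $B$ is at most $4\int_B(Jf)^2+4|B|\,\osc_B^2$, and we apply \eqref{eq:osc}. For (b), replace $Jf$ on each block by its $\rho$-weighted average, and let $\tilde f$ be the image of the result under $J^*$. The first bound follows from \eqref{eq:osc}, and the second from $|B|\leq2\int_B\rho$.
\end{proof}

\section{Comparison with the mean for bounded functions}\label{sec:bounded}

\subsection{Proof Outline}

A \emph{demand} is a function $u$ on $V$ with $\ip u\one=0$. Its energy in the mean network is $\Ic(u)=\ip u{\bL^{-1}u}$. Let $G'$ be the random graph that contains $H$ and contains each other pair $e$ independently with probability $p_e/2$. Let $\En'$ be its Dirichlet form. We first show that a fixed demand costs, on average, only a constant factor more in $G'$ than in the mean network.

\begin{lemma}\label{lem:route}
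There is a constant $C_0$ such that every demand $u$ satisfies
\[\E\bigg[\sup_{f\ \mathrm{nonconstant}}\frac{\ip uf^2}{\En'(f)}\bigg]\leq C_0\,\Ic(u).\]
\end{lemma}

The remaining half of the edge probabilities gives an exponential tail, provided that $f$ is bounded.

\begin{lemma}\label{lem:tail}
Let $u$ be a demand and let $y>0$. With probability at least $1-\e^{-y/16}$, every $f\in[-1,1]^V$ satisfies
$\ip uf^2\leq2C_0\,\Ic(u)\,(\En(f)+y)$.
\end{lemma}

A union bound then gives the main result of this section. It says that a bounded function which is smooth on $G$ is also smooth on the mean network, up to a small error.

\begin{lemma}\label{lem:uniform}
There is a constant $C_1$ such that the following holds with probability $1-O(1/N)$. For all $\lambda\in(0,1]$, all $s\in(0,M]$ and all $f\in[-1,1]^V$ with $\norm f_1\leq s$,
\[\norm{(I-\bR_\lambda)f}^2\leq C_1\Big(\frac{\En(f)}\lambda+\lambda^{\gamma/12}\,s\log\frac{\e M}s\Big).\]
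\end{lemma}

\subsection{Routing a fixed demand -- Proof of Lemma~\ref{lem:route}}

A \emph{flow} is a real function $\theta$ on the oriented pairs. Write $\theta\cdot\nabla f=\sum_e\theta(e)\nabla_ef$ and $|\theta|^2=\sum_e\theta(e)^2$. We will construct a flow $\theta$ supported on $G'$ such that $\ip uf=\theta\cdot\nabla f$ for all $f$, and $\E|\theta|^2\leq C_0\,\Ic(u)$. The lemma then follows from the Cauchy--Schwarz inequality.

\paragraph{Spreading along the backbone.} Fix a positive integer $\ell$. For each $x$, choose a set $S_x\ni x$ of $\min\{\ell,N\}$ vertices that is connected in $H$. Define the demand
\[v_x=\frac{\one_{S_x}}{m(S_x)}-\frac{\one}M.\]
Let $\vartheta_x$ be the average of the unit flows along $H$ from $x$ to the vertices $y\in S_x$, with weights $m(y)/m(S_x)$. Then $|\vartheta_x|^2\leq\ell$. Also $\vartheta_x\cdot\nabla f$ equals $f(x)$ minus the weighted average of $f$ over $S_x$. Hence
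\begin{equation}\label{eq:spread}
f(x)-f(y)=(\vartheta_x-\vartheta_y)\cdot\nabla f+\ip{v_x-v_y}f.
\end{equation}

If $\ell\geq N$, then $v_x=0$. Otherwise, we bound $\ip{v_x}{\e^{-t\bL}v_x}$ in two ways. It is at most $\norm{v_x}^2\leq1/\ell$. It is also at most $Kt^{-1-\gamma}$, by \eqref{eq:dim} and convexity, since $v_x$ is an average of the functions $\one_{\{y\}}/m(y)-\one/M$. Using the first bound for $t\leq\sqrt\ell$ and the second for $t>\sqrt\ell$, we get
\begin{equation}\label{eq:vx}
\Ic(v_x)=\int_0^\infty\ip{v_x}{\e^{-t\bL}v_x}\,dt\leq\frac{2K}\gamma\,\ell^{-\gamma/2}.
\end{equation}

\paragraph{One round.} For $j\geq1$, let $s_j=2^{-j-1}$ and $\ell_j=\lceil16^{j/\gamma}\rceil$. For all $j$ and all pairs $e$, let $\xi^j_e$ be independent Bernoulli variables with means $s_jp_e$. Since $\sum_js_j=1/2$, we can couple them with $G'$ so that $e\in G'$ whenever some $\xi_e^j$ equals $1$.

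Set $u_0=u$. Suppose that the demand $u_{j-1}$ has been determined by the rounds before $j$, and let $g=\bL^{-1}u_{j-1}$. Then $\bEn(g)=\Ic(u_{j-1})$, and
\[\ip{u_{j-1}}f=\sum_ep_e\,\nabla_eg\,\nabla_ef\qquad\mbox{for all }f.\]
Write $p_e=\xi_e^j/s_j+\zeta_e$. The variables $\zeta_e$ are independent, with mean zero and variance at most $p_e/s_j$. Take $\vartheta_x$ and $v_x$ as above with $\ell=\ell_j$, and define
\[\theta_j=\frac{\xi^j\,\nabla g}{s_j}+\sum_{e=\{x,y\}}\zeta_e\,\nabla_eg\,(\vartheta_x-\vartheta_y),\qquad u_j=\sum_{e=\{x,y\}}\zeta_e\,\nabla_eg\,(v_x-v_y).\]
Here $\xi^j\nabla g$ is the flow $e\mapsto\xi^j_e\nabla_eg$. The flow $\theta_j$ is supported on $G'$, and \eqref{eq:spread} gives
\begin{equation}\label{eq:telescope}
\ip{u_{j-1}}f=\theta_j\cdot\nabla f+\ip{u_j}f\qquad\mbox{for all }f.
\end{equation}

Now condition on the earlier rounds. When we expand the square of either sum, the cross terms have mean zero. Using $|\vartheta_x-\vartheta_y|^2\leq4\ell_j$ and \eqref{eq:vx}, we obtain
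\[\E|\theta_j|^2\leq\frac{2+8\ell_j}{s_j}\,\E\,\Ic(u_{j-1}),\qquad
\E\,\Ic(u_j)\leq\frac{8K}{\gamma}\cdot\frac{\ell_j^{-\gamma/2}}{s_j}\,\E\,\Ic(u_{j-1})\leq\frac{16K}\gamma\,2^{-j}\,\E\,\Ic(u_{j-1}).\]

\paragraph{Summing the rounds.} The second bound gives $\E\,\Ic(u_j)\leq(16K/\gamma)^j\,2^{-j(j+1)/2}\,\Ic(u)$. Since $\ell_j/s_j$ grows only exponentially, the first bound gives
\[\E|\theta_j|^2\leq C^j\,2^{-j^2/2}\,\Ic(u).\]
We have $u_j=0$ as soon as $\ell_j\geq N$. So, by \eqref{eq:telescope}, the finite sum $\theta=\sum_j\theta_j$ satisfies $\ip uf=\theta\cdot\nabla f$ for all $f$. By Minkowski's inequality, $\E|\theta|^2\leq C_0\,\Ic(u)$ with $C_0=\big(\sum_{j\geq1}C^{j/2}2^{-j^2/4}\big)^2$. \qed

\subsection{An exponential tail -- Proof of Lemma~\ref{lem:tail}}

Let $\mathcal B$ be the event that some $f\in[-1,1]^V$ violates the inequality. We may assume that $\Pr(\mathcal B)>0$. We couple $G'$ with a graph $G$ drawn from the law conditioned on $\mathcal B$.

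Both graphs contain $H$. Go through the other pairs in a fixed order. Let $q_e$ be the probability that $e\in G$, given $\mathcal B$ and the states in $G$ of the earlier pairs. Using independent uniform variables $\omega_e\in[0,1]$, put $e$ in $G$ if $\omega_e\leq q_e$, and put $e$ in $G'$ if $\omega_e\leq p_e/2$.

Let $\mathrm{KL}(q\|p)$ be the relative entropy between Bernoulli laws. For $q\leq p$ it is at least $(p-q)^2/(2p)$. It follows that $(p/2-q)_+\leq2\,\mathrm{KL}(q\|p)$ for all $q$. By the chain rule for relative entropy,
\[\E|G'\setminus G|=\E\sum_e(p_e/2-q_e)_+\leq2\,\E\sum_e\mathrm{KL}(q_e\|p_e)=2\log\frac1{\Pr(\mathcal B)}.\]

By Lemma~\ref{lem:route} and Markov's inequality, with probability at least $1/2$ we have $\ip uf^2\leq2C_0\,\Ic(u)\,\En'(f)$ for all $f$. On this event, a function $f$ that witnesses $\mathcal B$ satisfies $\En'(f)>\En(f)+y$. Each edge contributes at most $4$ to $\En'(f)$, so $|G'\setminus G|\geq y/4$. Therefore $\E|G'\setminus G|\geq y/8$, and $\Pr(\mathcal B)\leq\e^{-y/16}$. \qed

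\subsection{The union bound -- Proof of Lemma~\ref{lem:uniform}}

For an interval $S$, let $\Pi_S$ be the orthogonal projection onto the span of the $\phi_k$ with $\bl_k\in S$. For each $\mu\in\{1,\frac12,\frac14,\dots\}$ we consider two pairs $(\Pi,\Gamma)$ of deterministic operators:
\[\Pi=\Gamma=\Pi_{[\mu,2\mu)},\qquad\mbox{and}\qquad\Pi=\Pi_{[\mu,\infty)},\quad\Gamma=\Pi A_\ell\ \mbox{ with }\ell=\mu^{-2}.\]
Only $O(\log N)$ of these pairs have $\Gamma\neq0$. Let $\delta_x=\one_{\{x\}}/m(x)$. By \eqref{eq:dos} and \eqref{eq:avg}, both pairs satisfy
\begin{equation}\label{eq:kappa}
\norm{\Gamma\delta_x}^2\leq4\e K\mu^{1+\gamma}\qquad\mbox{for all }x.
\end{equation}

\paragraph{The list of demands.} Fix a pair with $\Gamma\neq0$. For $j\geq1$, let $\mathcal N_j$ consist of the nonzero vectors of the form $\pm\Gamma\delta_{x_1}\pm\dots\pm\Gamma\delta_{x_j}$, each scaled to have norm one. Repeated vertices are allowed. Then
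\[|\mathcal N_j|\leq\binom{2N+j-1}j\leq\e^{h_j},\qquad\mbox{where }h_j=j+j\log\Big(1+\frac{2M}j\Big)\geq j+\log M.\]
Each $u\in\mathcal N_j$ lies in the range of $\Pi$, so it is a demand with $\Ic(u)\leq1/\mu$. Apply Lemma~\ref{lem:tail} to each of them with $y=64h_j$. Except with probability $\sum_j\e^{-3h_j}=O(N^{-3})$, we get
\begin{equation}\label{eq:net}
\ip uf^2\leq\frac{2C_0}\mu\big(\En(f)+64h_j\big)\qquad\mbox{for all $j\geq1$, $u\in\mathcal N_j$ and $f\in[-1,1]^V$.}
\end{equation}
Assume from now on that this holds for every pair.

\paragraph{Approximating a function.} Let $f\in[-1,1]^V$ be nonzero with $\norm f_1\leq s\leq M$, and write $\psi=s\log(\e M/s)$. We claim that every pair satisfies
\begin{equation}\label{eq:claim}
\norm{\Pi f}^2\leq2\norm{\Pi f-\Gamma f}^2+C\big(\En(f)/\mu+\mu^{\gamma/3}\psi\big).
\end{equation}
This is trivial if $\Gamma=0$. If $s\mu^{1+\gamma/2}<1$, then \eqref{eq:kappa} gives $\norm{\Gamma f}^2\leq Cs^2\mu^{1+\gamma}\leq Cs\mu^{\gamma/2}$, which suffices.

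Otherwise, let $j=\lceil s\mu^{1+\gamma/2}\rceil$. Draw $x_1,\dots,x_j$ independently with probabilities proportional to $m(x)|f(x)|$, and set
\[g=\frac{\norm f_1}j\sum_{i=1}^j\mathrm{sign}(f(x_i))\,\Gamma\delta_{x_i}.\]
This vector has mean $\Gamma f$. By \eqref{eq:kappa}, some outcome has $\norm{g-\Gamma f}^2\leq Cs^2\mu^{1+\gamma}/j\leq Cs\mu^{\gamma/2}$. Fix such an outcome. Let $u=g/\norm g\in\mathcal N_j$, or $u=0$ if $g=0$. Projecting $\Pi f$ onto the span of $u$ gives
\[\norm{\Pi f}^2\leq\ip uf^2+\norm{\Pi f-g}^2\leq\ip uf^2+2\norm{\Pi f-\Gamma f}^2+Cs\mu^{\gamma/2}.\]
Since $s\mu^2\leq j\leq2s\mu^{1+\gamma/2}$, we have
\[h_j/\mu\leq Cs\mu^{\gamma/2}\big(\log(\e M/s)+\log(1/\mu)\big)\leq C\mu^{\gamma/3}\psi.\]
Together with \eqref{eq:net}, this proves \eqref{eq:claim}.

\paragraph{Summing over frequencies.} For the first pair, $\Pi f-\Gamma f=0$. For the second, we bound this difference by \eqref{eq:avg}. Thus
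\[\norm{\Pi_{[\mu,2\mu)}f}^2\leq C\Big(\frac{\En(f)}\mu+\mu^{\gamma/3}\psi\Big),\qquad
\norm{\Pi_{[\mu,\infty)}f}^2\leq C\Big(\frac{\En(f)}{\mu^4}+\mu^{\gamma/3}\psi\Big).\]
Given $\lambda\in(0,1]$, let $\mu_0$ be the power of two in $[\lambda^{1/4},2\lambda^{1/4})$. The operator $I-\bR_\lambda$ multiplies $\phi_k$ by $\bl_k/(\lambda+\bl_k)\leq\min\{1,\bl_k/\lambda\}$. Hence
\[\norm{(I-\bR_\lambda)f}^2\leq\norm{\Pi_{[\mu_0,\infty)}f}^2+\sum_{\mu<\mu_0}\min\{1,2\mu/\lambda\}^2\,\norm{\Pi_{[\mu,2\mu)}f}^2.\]
The lemma follows, because $\sum_\mu\min\{1,2\mu/\lambda\}^2/\mu\leq C/\lambda$ and $\sum_{\mu\leq\mu_0}\mu^{\gamma/3}\leq C\lambda^{\gamma/12}$. \qed

\section{Upper bound on the mixing time from a typical vertex}\label{sec:typical}

In this section and the next, we assume that $G$ satisfies the conclusions of Lemmas~\ref{lem:degsq}, \ref{lem:degrees} and~\ref{lem:uniform}.

\subsection{Proof Outline}

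Let $\delta=1/40$. For $\lambda\in(0,1]$, set
\[z=z(\lambda)=\delta^2\lambda/C_1,\qquad D_\lambda=(I-\bR_\lambda)R_z.\]
Apply Lemma~\ref{lem:uniform} to $f=R_z\chi$ and use \eqref{eq:res}. For all $\chi\in[-1,1]^V$ with $\norm\chi_1\leq s\leq M$, we obtain
\begin{equation}\label{eq:D}
\norm{D_\lambda\chi}^2\leq\delta^2\norm\chi^2+C_1\lambda^{\gamma/12}\,s\log(\e M/s).
\end{equation}
In Section~\ref{sec:traps} we use this to prove the following lemma, which removes the traps that matter at frequency $\lambda$.

\begin{lemma}\label{lem:traps}
For every $\lambda\in(0,1]$ there is a set $W_\lambda\subseteq V$ with $m(V\setminus W_\lambda)\leq C\lambda^{\gamma/12}M$ and the following property. If $f\one_{W_\lambda}$ is orthogonal to every $\phi_i$ with $\bl_i<15\lambda$, then $\En(f)\geq c\lambda\norm{f\one_{W_\lambda}}^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $\nu\in(0,1)$ be a small constant, and put
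\[W=\bigcap_{i\geq0}W_{\nu2^{-i}},\qquad U=\{x\in W: d_x\leq m(x)/\nu\}.\]
By Lemma~\ref{lem:traps}, $m(V\setminus W)\leq C\nu^{\gamma/12}M$. By Lemma~\ref{lem:degsq} and the Cauchy--Schwarz inequality, the vertices outside $W$ have total degree at most $C\nu^{\gamma/24}M$. By the same lemma, the vertices with $d_x>m(x)/\nu$ have total degree at most $3\nu M$. Since $\sum_xd_x\geq M/2$, we can choose $\nu=\nu(K,\gamma,\eta)$ so that $\pi(U)\geq1-\eta$.

Given $k\geq2$, let $\lambda$ be the largest number of the form $\nu2^{-i}$, $i\geq0$, with $15\lambda\leq\bl_k$. Then $\lambda\geq\nu\bl_k/30$. The orthogonality in Lemma~\ref{lem:traps} imposes at most $k-1$ linear conditions on $f$. Under these conditions,
\[\En(f)\geq c\lambda\norm{f\one_{W_\lambda}}^2\geq c\lambda\nu\sum_{x\in U}d_xf(x)^2.\]
The min-max principle gives $\lambda_k(U)\geq c\nu^2\bl_k/30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
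Let $0<\eps\leq1/2$, and take $U$ from Theorem~\ref{thm:core} with $\eta=\eps^2$. Let $T$ be a sufficiently large constant multiple of $\bar T$, where the constant depends on $K$, $\gamma$ and $\eps$. Since $\lambda_k(U)=\Omega((\log k)/\bar T)$, we have
\begin{equation}\label{eq:trace}
\sum_{x\in U}\Pr\nolimits_x(X^U_\sigma=x)=1+\sum_{k\geq2}\e^{-\sigma\lambda_k(U)}\leq1+\eps\qquad\mbox{for all }\sigma\geq T.
\end{equation}
In this proof, probabilities refer to the walk on the fixed graph $G$.

We keep only the paths that spend most of their time in $U$. For $x,y\in U$, let
\[Q_t(x,y)=\Pr\nolimits_x\big(X_t=y,\ \Theta_t\geq(1-\eps)t\big),\]
and let $Q_t(x,y)=0$ for all other $x,y$. By stationarity and Markov's inequality,
\begin{equation}\label{eq:mass}
\sum_{x,y}\pi(x)Q_t(x,y)\geq1-2\eta-\eta/\eps\geq1-3\eps.
\end{equation}
Reversing a path does not change $\Theta_t$, so $\pi(x)Q_t(x,y)=\pi(y)Q_t(y,x)$. Therefore
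\[F(t):=\sum_{x,y}\frac{\pi(x)}{\pi(y)}Q_t(x,y)^2=\sum_{x,y}Q_t(x,y)Q_t(y,x)\leq\sum_{x\in U}\Pr\nolimits_x\big(X_{2t}=x,\ \Theta_{2t}\geq2(1-\eps)t\big).\]

Integrate over $t\in[T,2T]$, and substitute $\sigma=\Theta_{2t}$ along each path. While $X_{2t}\in U$ we have $d\sigma=2\,dt$. So, by \eqref{eq:trace},
\[\int_T^{2T}F(t)\,dt\leq\frac12\int_{2(1-\eps)T}^{4T}\sum_{x\in U}\Pr\nolimits_x(X^U_\sigma=x)\,d\sigma\leq(1+\eps)^2T.\]
Hence some $t\in[T,2T]$ has $F(t)\leq1+3\eps$. For this $t$, \eqref{eq:mass} gives
\[\sum_{x,y}\pi(x)\pi(y)\Big(\frac{Q_t(x,y)}{\pi(y)}-1\Big)^2\leq(1+3\eps)-2(1-3\eps)+1=9\eps.\]
Using the Cauchy--Schwarz inequality, the bound $Q_t\leq P_t$, and \eqref{eq:mass} once more, we get
\[\sum_x\pi(x)\norm{P_t(x,\cdot)-\pi}_{\mathrm{TV}}\leq\tfrac12\big(3\sqrt\eps+3\eps\big)\leq3\sqrt\eps.\]
The left side is nonincreasing in $t$. Since $T$ is large, \eqref{eq:lazy} gives $\Ttyp(4\sqrt\eps)\leq4\lceil2T\rceil$. As $\eps$ was arbitrary, this proves (i).
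\end{proof}

\subsection{Removing the traps -- Proof of Lemma~\ref{lem:traps}}\label{sec:traps}

We use the following variant of Grothendieck's factorisation for positive semidefinite forms. The proof is the usual Gaussian rounding argument.

\begin{lemma}\label{lem:groth}
Let $S$ be a positive semidefinite matrix indexed by $V$, and let $\alpha_x,\beta\geq0$. Suppose that $\chi^{\mathsf T}S\chi\leq\sum_x\alpha_x\chi_x^2+\beta$ for all $\chi\in[-1,1]^V$. Then there are numbers $\kappa_x\geq0$ with $\sum_x\kappa_x\leq2\beta$ such that $\chi^{\mathsf T}S\chi\leq\sum_x(2\alpha_x+\kappa_x)\chi_x^2$ for all $\chi\in\mathbb R^V$.
\end{lemma}
\begin{proof}
Let $Y$ be the Gram matrix of vectors $(v_x)$ of length at most one. Let $g$ be a standard Gaussian vector, and put $\chi_x=|v_x|\,\mathrm{sign}(g\cdot v_x)$. The orthogonal projection of $\chi_x$ onto the linear functions of $g$ is $\sqrt{2/\pi}\,g\cdot v_x$. Hence $\E[\chi\chi^{\mathsf T}]\succeq(2/\pi)Y\succeq Y/2$, while $\chi_x^2=Y_{xx}$. It follows that $\mathrm{tr}(SY)\leq2\sum_x\alpha_xY_{xx}+2\beta$.

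So the semidefinite program
\[\max\big\{\mathrm{tr}\big((S-2\,\mathrm{diag}(\alpha))Y\big):Y\succeq0,\ Y_{xx}\leq1\mbox{ for all }x\big\}\]
has value at most $2\beta$. It is strictly feasible, so its dual attains the same value. The dual minimises $\sum_x\kappa_x$ over $\kappa\geq0$ with $\mathrm{diag}(\kappa)\succeq S-2\,\mathrm{diag}(\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:traps}]
By \eqref{eq:D} with $s=M$, Lemma~\ref{lem:groth} applies to the form $\norm{D_\lambda\chi}^2$ with $\alpha_x=\delta^2m(x)$ and $\beta=C_1\lambda^{\gamma/12}M$. Let $B=\{x:\kappa_x>\delta^2m(x)\}$. Then $m(B)\leq2\beta/\delta^2$, and
\begin{equation}\label{eq:offB}
\norm{D_\lambda\chi}\leq2\delta\norm\chi\qquad\mbox{for every $\chi$ that vanishes on $B$.}
\end{equation}

Write $R=R_z$. Start with $W=V\setminus B$. As long as some $x\in W$ has $(R\one_W)(x)<1/4$, remove it from $W$. The quantity $\sum_{x\in W,\,y\notin W}m(x)R(x,y)$ is initially at most $m(B)$, and removing $x$ decreases it by at least $m(x)/2$. So the final set $W=W_\lambda$ has $m(V\setminus W)\leq3m(B)$, and $R\one_W\geq1/4$ on $W$.

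Let $h=f\one_W$. Using \eqref{eq:res}, and keeping only the pairs inside $W$, we get
\[\frac{\En(f)}z\geq\ip f{(I-R)f}\geq\frac12\sum_{x,y\in W}m(x)R(x,y)\big(f(x)-f(y)\big)^2\geq\frac14\norm h^2-\ip h{Rh}.\]
If $h$ is orthogonal to every $\phi_i$ with $\bl_i<15\lambda$, then $\norm{\bR_\lambda h}\leq\norm h/16$. By \eqref{eq:offB},
\[\ip h{Rh}=\ip{\bR_\lambda h}{Rh}+\ip h{D_\lambda h}\leq\Big(\frac1{16}+2\delta\Big)\norm h^2\leq\frac18\norm h^2.\]
Thus $\En(f)\geq z\norm h^2/8$, as required.
\end{proof}

\section{Small eigenvalues and the worst starting vertex}\label{sec:low}

\subsection{Proof Outline}

At frequencies below $1/\tau$, the error term in \eqref{eq:D} is small even for functions with small support. In Section~\ref{sec:levels} we use this to prove the following lemma, from which parts (ii) and (iii) of Theorem~\ref{thm:main} follow.

\begin{lemma}\label{lem:low}
For all $0<\lambda\leq1/\tau$ and all $f$, we have $\frac34\norm f\leq\norm{\bR_\lambda f}+C\sqrt{\En(f)/\lambda}$.
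\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For the lower bound, let $\lambda=\min\{\bl_k/3,1/\tau\}$, and let $f$ be orthogonal to $\phi_1,\dots,\phi_{k-1}$. Then $\norm{\bR_\lambda f}\leq\norm f/4$, so Lemma~\ref{lem:low} gives $\norm f^2\leq C\En(f)/\lambda$. Since $1/\lambda\geq(\log N)^2$, Lemma~\ref{lem:degrees}(a) gives $\sum_xd_xf(x)^2\leq C\En(f)/\lambda$. Hence $\lambda_k\geq c\lambda$.

For the upper bound, let $\mathcal W$ be the span of the $\phi_i$ with $\bl_i\leq1/\tau$. Summing \eqref{eq:dos} over dyadic ranges gives $\sum_{0<\bl_i\leq1/\tau}\phi_i(x)^2/\bl_i\leq C\tau^{-\gamma}$. So, by the Cauchy--Schwarz inequality, every $f\in\mathcal W$ and every pair $e=\{x,y\}$ satisfy
\[(\nabla_ef)^2\leq C\tau^{-\gamma}\,\bEn(f),\qquad f(x)^2+f(y)^2\leq C\big(\tau^{-1-\gamma}+1/M\big)\norm f^2.\]
Both coefficients are $o(1/\log N)$. Apply Lemma~\ref{lem:chernoff} to the forms $\one_{e\in G}(\nabla_ef)^2$ on $\mathcal W$ modulo constants, and to the forms $\one_{e\in G}(f(x)^2+f(y)^2)$ on $\mathcal W$. Except on a further event of probability $O(1/N)$, all $f\in\mathcal W$ satisfy $\En(f)\leq2\bEn(f)$ and $\sum_xd_xf(x)^2\geq\norm f^2/2$. Hence $\lambda_k\leq4\bl_k$ whenever $\bl_k\leq1/\tau$. For the other $k$ the upper bound is trivial.
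\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $v\leq2^{-11}$ and $\lambda=\min\{\bLam(2^{10}v)/16,\,1/\tau\}$. We show that $\Lambda(v)\geq c\lambda$.

Let $f\geq0$ have support of $\pi$-measure at most $v$, scaled so that $\sum_xd_xf(x)^2=1$. Take $\tilde f$ from Lemma~\ref{lem:degrees}(b), and let $g=\bR_\lambda\tilde f$. The support of $f$ has total degree at most $2vM$, so $\norm g_1^2\leq8vM$ by the Cauchy--Schwarz inequality. Also $\bEn(g)\leq\lambda\norm{\tilde f}^2$. Applying \eqref{eq:nash} at $2^{10}v$ gives
\[\norm g\leq\norm{\tilde f}/4+1/8.\]
Since $\norm{f-\tilde f}\leq C\sqrt{\En(f)/\lambda}$, Lemma~\ref{lem:low} now yields $\norm f\leq1/4+C\sqrt{\En(f)/\lambda}$. By Lemma~\ref{lem:degrees}(a),
\[1\leq2\norm f+C\sqrt{\En(f)/\lambda}\leq1/2+C\sqrt{\En(f)/\lambda}.\]
So $\En(f)\geq c\lambda$, as claimed.

Thus $1/\Lambda(2^{-j})\leq C\big(1/\bLam(2^{10-j})+\tau\big)$ for $j\geq11$. For $j\leq10$, part (ii) and \eqref{eq:half} give $1/\Lambda(2^{-j})\leq C\big(1/\bLam(1/2)+\tau\big)$. Every vertex has $\pi(x)\geq N^{-2}$, so only $O(\log N)$ terms of the sum in Theorem~\ref{thm:GMT} are nonzero. Adding them up proves (iii).
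\end{proof}

\subsection{Decomposing into levels -- Proof of Lemma~\ref{lem:low}}\label{sec:levels}

We first show that $\norm{D_\lambda f}\leq\norm f/4$ for every $f$. Write $f=\sum_{i\in\mathbb Z}f_i$, where $f_i$ is the restriction of $f$ to the vertices with $2^{-i-1}<|f(x)|\leq2^{-i}$.

If $f_i\neq0$, apply \eqref{eq:D} to $\chi=2^if_i$ with $s=\norm\chi_1$. We have $1/2\leq s\leq2\norm\chi^2$. By the choice of $\tau$, we also have $\lambda^{\gamma/12}\log(2\e M)=o(1)$. So, for large $N$,
\[\norm{D_\lambda f_i}^2\leq2\delta^2\norm{f_i}^2.\]
The operator $D_\lambda$ has norm at most $2$ for both $\norm\cdot_1$ and $\norm\cdot_\infty$. So, for $j>i$,
\[|\ip{D_\lambda f_i}{D_\lambda f_j}|\leq4\norm{f_i}_1\norm{f_j}_\infty\leq8\cdot2^{i-j}\norm{f_i}^2.\]
Expand $\norm{D_\lambda f}^2$. Use the first bound and the Cauchy--Schwarz inequality for the terms with $|i-j|\leq9$, and the second bound for the others. This gives
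\[\norm{D_\lambda f}^2\leq\big(38\delta^2+16\cdot2^{-9}\big)\norm f^2\leq\norm f^2/16.\]

Finally, $f=\bR_\lambda f+D_\lambda f+(I-\bR_\lambda)(I-R_z)f$. By \eqref{eq:res}, the last term has norm at most $\sqrt{\En(f)/z}$. The lemma follows. \qed

\section{Rank-based networks}\label{sec:rank}

In this section we prove Corollary~\ref{cor:rank}. By Theorem~\ref{thm:main}, we only need to study the mean network. Constants here depend on $a$ and $b$. We write $|f|_2^2=\sum_xf(x)^2$ for the unweighted norm.

\paragraph{Removing the weights.} Assign each backbone edge to either of its endpoints. Assign each other pair to an endpoint that attains the maximum in $\max\{w_{\rank_x(y)},w_{\rank_y(x)}\}$. The pairs assigned to one vertex have total probability at most $2b$, so $M\leq4bN$. If $e=\{x,y\}$ is assigned to $x$, we use $f(x)^2+f(y)^2\leq3f(x)^2+2(\nabla_ef)^2$. Summing with weights $p_e$ gives
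\begin{equation}\label{eq:unweighted}
\norm f^2\leq6b\,|f|_2^2+2\bEn(f).
\end{equation}

\paragraph{The spectral gap.} Every pair has $p_e\geq w_{N-1}/b$. So if $\sum_xf(x)=0$, then $\bEn(f)\geq Nw_{N-1}|f|_2^2/b$. By \eqref{eq:unweighted} and the min-max principle,
\begin{equation}\label{eq:gap}
\bl_2=\begin{cases}\Omega(1)&\mbox{if }a<1,\\ \Omega(1/\log N)&\mbox{if }a=1,\\ \Omega(N^{1-a})&\mbox{if }a>1.\end{cases}
\end{equation}

\paragraph{The dimension.} Let $\alpha=a-1$ if $a>1$, and $\alpha=1/2$ if $a\leq1$. Suppose that $f$ is supported on a set $S$ of $s\leq N/2$ vertices. Counting only the pairs that leave $S$, we get
\[\bEn(f)\geq\sum_{x\in S}f(x)^2\sum_{y\notin S}p_{xy}\geq\frac{|f|_2^2}b\sum_{i=s}^{N-1}w_i.\]
The last sum is $\Omega(1)$ for $a<1$, is $\Omega(\log(N/s)/\log N)$ for $a=1$, and is $\Omega(s^{1-a})$ for $a>1$. In each case it is $\Omega(s^{-\alpha})$, and $s\leq m(S)$. We combine this with \eqref{eq:unweighted}. For supports of more than $N/2$ vertices we use \eqref{eq:half} and \eqref{eq:gap} instead. The result is
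\[\bLam(v)=\Omega\big((vM)^{-\alpha}\big)\qquad\mbox{for all }v\leq1/2.\]
By Lemma~\ref{lem:nash}, condition \eqref{eq:dim} holds.

For $1<a<2$, we also get $\Tsp=O(M^{\alpha})=O(N^{a-1})$, and Theorem~\ref{thm:main}(iii) applies. For $a<1$, \eqref{eq:gap} gives $\bar T=O(\log N)$, and Theorem~\ref{thm:main}(i) applies.

\paragraph{The exponent $a=1$.} By Theorem~\ref{thm:main}(i), it remains to show that $\bl_k=\Omega(\log k/\log N)$ for all $k\geq2$. For $k\leq64$ this is \eqref{eq:gap}. For $k>64$, let
\[j=\lceil N/\sqrt k\,\rceil,\qquad h=\sum_{i=j}^{N-1}\frac1i\geq\log\frac Nj\geq\frac{\log k}3\geq1.\]
Define a stochastic matrix $Y$ by $Y(x,y)=1/(h\,\rank_x(y))$ if $y\neq x$ and $\rank_x(y)\geq j$, and $Y(x,y)=0$ otherwise. Then $\sum_{x,y}Y(x,y)^2\leq2N/j\leq2\sqrt k$. So at most $8\sqrt k<k$ singular values of $Y$ exceed $1/2$.

On a subspace of codimension less than $k$, we therefore have $|Yf|_2\leq|f|_2/2$. For such $f$, Jensen's inequality gives
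\[\frac{|f|_2^2}4\leq|f-Yf|_2^2\leq\sum_{x,y}Y(x,y)\big(f(x)-f(y)\big)^2\leq\frac{2bZ}h\,\bEn(f).\]
Since $Z\leq1+\log N$, the claim follows from \eqref{eq:unweighted} and the min-max principle. This completes the proof of Corollary~\ref{cor:rank}. \qed

\section{Discussion}\label{sec:discussion}

The dimension assumption cannot be relaxed to $\gamma=0$. Take the $n\times n$ torus as backbone, and give every other pair probability $\sqrt{\log N}/N^2$. Then \eqref{eq:dim} holds with $\gamma=0$, and $\bl_2=\Omega(\sqrt{\log N}/N)$. With high probability there are $O(\sqrt{\log N})$ shortcuts. Multiply $\cos(2\pi x_1/n)$ by a logarithmic cut-off of radius $\sqrt n$ that vanishes at their endpoints. Each endpoint costs energy $O(1/\log N)$, so the product has energy $O(1)$ and variance $\Omega(1)$. Hence $\lambda_2=O(1/N)$, and Theorem~\ref{thm:main}(ii) fails.

The traps cannot be ignored either. Take a cycle as backbone, and give every other pair probability $1/N$. Then $\bl_2=\Theta(1)$ and $\Tsp=O(\log N)$. With high probability, some arc of length $\Omega(\log N)$ has no shortcut, so $\lambda_2=O((\log N)^{-2})$. Thus a polylogarithmic term is needed in parts (ii) and (iii) of Theorem~\ref{thm:main}, and one cannot take $U=V$ in Theorem~\ref{thm:core}.

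We close with three questions.
\begin{itemize}
\item We have not optimised the exponent in $\tau$. For given $\gamma$, what is the smallest power of $\log N$ for which Theorem~\ref{thm:main}(ii) holds?
\item The backbone is used to spread the errors in Lemma~\ref{lem:route} and to build the blocks of Section~\ref{sec:blocks}. Without a backbone, does the theorem hold for the giant component under a suitable assumption of supercriticality?
\item Our proofs use reversibility and the independence of the edges. Which parts remain true if each vertex chooses exactly one shortcut, or if the shortcuts are directed?
\end{itemize}

\end{document}
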